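\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wh}{\widehat}

\title{Askey--Wilson processes from the dynamical SYK model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Askey--Wilson processes are Markov processes built from orthogonal polynomials. They include the classical free and $q$-Brownian motions, and they encode the stationary measure of the open asymmetric simple exclusion process. We obtain them as limits of a tagged eigenvalue of a matrix Brownian motion, which moves according to the overlaps of consecutive eigenvectors. For the double-scaled SYK model, and for every other Gaussian ensemble with a $q$-Gaussian limit, the tagged eigenvalue converges to the classical $q$-Brownian motion, for any $-1<q<1$. The convergence holds conditionally on the matrices, from all but a vanishing fraction of the starting eigenvalues. After adding a spike and selecting on the two endpoint values, the limit is the Askey--Wilson process with arbitrary admissible parameters $(A,B,C,D)$, atoms included, up to the time $1/\max(|A|,|B|)^2$. The proof combines approximate $q$-commutation relations with a stability theorem for a martingale problem.
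\end{abstract}
\maketitle

\section{Introduction and main result}

Bo\.zejko, K\"ummerer and Speicher \cite{BKS} showed that the non-commutative $q$-Brownian motion has a classical version, that is, an ordinary Markov process with the same time-ordered moments. For $q=0$ this is the classical free Brownian motion of Biane \cite{Biane}. Bryc and Weso{\l}owski \cite{BW10} placed these processes in the family of Askey--Wilson processes, which has four further parameters $A,B,C,D$. They then found that this family describes the stationary measure of the open asymmetric simple exclusion process (ASEP) \cite{BW17}. That description underlies the fluctuation results of \cite{BrycWang} and the construction of the stationary measure of the open KPZ equation in \cite{CK}.

All these processes are defined by writing down their transition kernels. Wang \cite{Wang} asked for stochastic models that have them as limits, and gave one for the classical free Brownian motion: a particle that jumps between the roots of a polynomial under the finite free heat flow. His model rests on free convolution, and so it belongs to the case $q=0$. We know of no such model for $q\ne0$, nor for the processes attached to open ASEP with general boundary rates. This paper provides one.

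Fix $q\in(-1,1)$ throughout, with the convention $0^0=1$. The continuous $q$-Hermite polynomials are defined by $h_{-1}=0$, $h_0=1$ and
\begin{equation}\label{eq:rec}
h_{k+1}(x;t)=xh_k(x;t)-t(1-q^k)h_{k-1}(x;t).
\end{equation}
For $0\le u<t$ and $x\in\R$ there is a unique probability measure $P_{u,t}(x,\cdot)$ such that
\begin{equation}\label{eq:kernel}
\int h_k(y;t)P_{u,t}(x,dy)=h_k(x;u),\qquad k\ge0,
\end{equation}
and it has compact support; see Section \ref{sec:AW}. Let $Q_{s,x}$ be the law on $D([s,\infty))$ of the Markov process with these kernels, started from $x$ at time $s$. We call this process the \emph{classical $q$-Brownian motion}. It is $\sqrt{1-q}$ times the process of \cite{BKS}, so that under $Q_{0,0}$ its value at time $t$ lies in $[-2\sqrt t,2\sqrt t]$.

\subsection{The matrix flow and the tagged eigenvalue}

For each $N$, let $(\Psi_\alpha)$ be a finite family of Hermitian matrices of a common size. Let $G_1,G_2,\dots$ be independent copies of $\sum_\alpha \gamma_\alpha\Psi_\alpha$, where the $\gamma_\alpha$ are independent standard normal variables, and let $\tr$ be the normalized trace. Our only assumption is that, for all $k$ and $i_1,\dots,i_k$,
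\begin{equation}\label{eq:Q}
\lim_{N\to\infty}\E\tr(G_{i_1}\cdots G_{i_k})=\sum_{\pi}q^{\mathrm{cr}(\pi)}\prod_{\{u,v\}\in\pi}\mathbf 1_{\{i_u=i_v\}}.
\end{equation}
The sum is over the pairings $\pi$ of $\{1,\dots,k\}$, and $\mathrm{cr}(\pi)$ is the number of crossings.

The Gaussian unitary ensemble (GUE) satisfies \eqref{eq:Q} with $q=0$. Our main example is the double-scaled Sachdev--Ye--Kitaev (SYK) model. Here $N$ is even, $\psi_1,\dots,\psi_N$ are Hermitian matrices of size $2^{N/2}$ with $\psi_i\psi_j+\psi_j\psi_i=2\delta_{ij}$, and
\[
\Psi_\alpha=\tbinom Np^{-1/2}\,\mathrm i^{\lfloor p/2\rfloor}\psi_{\alpha_1}\cdots\psi_{\alpha_p},\qquad 1\le\alpha_1<\dots<\alpha_p\le N.
\]
If $p=p_N\le N/2$ has constant parity and $p^2/N\to\varkappa\in(0,\infty]$, then \eqref{eq:Q} holds with $q=(-1)^pe^{-2\varkappa}$, by Pluma and Speicher \cite[Theorem 3.1]{PS}. Every $q\in(-1,1)$ occurs in this way.

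With independent standard Brownian motions $W_\alpha$, put
\[
S(t)=\sqrt{1-q}\sum_\alpha W_\alpha(t)\Psi_\alpha .
\]
We also use a spiked version of this flow. Add $m$ spins, with state space $(\C^2)^{\otimes m}$ and standard basis indexed by $\{0,1\}^m$. Let $\sigma_a$ flip the $a$-th spin, let $K$ be the diagonal matrix that counts the spins equal to $1$, and put $\Lambda=q^K$. For $c\in\R$ and independent copies $S_1,\dots,S_m$ of $S$, the \emph{spiked flow} is
\begin{equation}\label{eq:spiked}
H(t)=c\,\Lambda\otimes1+\frac1{\sqrt m}\sum_{a=1}^m\sigma_a\otimes S_a(t).
\end{equation}

Let $H$ be either $S$ or the spiked flow, and let $n$ be its size. Write $\lambda_1(t)\le\dots\le\lambda_n(t)$ for its eigenvalues. Let $v_1(t),\dots,v_n(t)$ be a corresponding orthonormal eigenbasis, chosen as an arbitrary measurable function of $H(t)$. Fix a starting time $s\ge0$ and a mesh $\delta_N>0$, and put $t_j=s+j\delta_N$. Given $H$, let $(I_j)_{j\ge0}$ be the Markov chain on $\{1,\dots,n\}$ with
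\begin{equation}\label{eq:chain}
\mathbb P(I_{j+1}=l\mid I_j=i,\,H)=|\ip{v_i(t_j)}{v_l(t_{j+1})}|^2 .
\end{equation}
These transition matrices are doubly stochastic. The \emph{tagged eigenvalue} is
\[
X(t)=\lambda_{I_j}(t_j),\qquad t_j\le t<t_{j+1}.
\]
In physical terms, $X$ records repeated measurements of the energy of a system whose couplings perform Brownian motion. We write $\mathbf P_{s,i}$ for the conditional law of $X$ given $H$ and $I_0=i$. It is a random probability measure on $D([s,\infty))$.

\subsection{Main result}

Spaces of paths carry the Skorokhod $J_1$ topology, and $d$ is the Prokhorov distance for a fixed compatible metric. We assume \eqref{eq:Q} and $\delta_N\to0$. No rate is imposed on $\delta_N$, so the measurements may be arbitrarily frequent on the scale of the eigenvalue spacing.

\begin{theorem}\label{thm:1}
Let $s\ge0$ and $\varepsilon>0$.
\begin{enumerate}
\item[(i)] If $H=S$, then, as $N\to\infty$,
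\begin{equation}\label{eq:main}
\frac1n\#\bigl\{i:\ d(\mathbf P_{s,i},Q_{s,\lambda_i(s)})>\varepsilon\bigr\}\to0\quad\text{in probability.}
\end{equation}
\item[(ii)] For every $c\in\R$ there is $m_0=m_0(q,c,s,\varepsilon)$ such that \eqref{eq:main} holds for the spiked flow with any fixed $m\ge m_0$.
\end{enumerate}
\end{theorem}

In (ii) the exceptional fraction tends to zero with $m$ fixed. It is therefore negligible even among the eigenvalues of $H(0)$ equal to $c$, whose fraction may be only $2^{-m}$. Started from these, the tagged eigenvalue approximates $Q_{0,c}$. At time $t$ the limit is then either in $[-2\sqrt t,2\sqrt t]$ or at one of the outliers $cq^j+t/(cq^j)$, where $|cq^j|>\sqrt t$. These outliers produce the atoms in the next theorem.

Following \cite{BW10}, call $(A,B,C,D)$ \emph{admissible} if each of $(A,B)$ and $(C,D)$ is a real or a complex conjugate pair, $ABCD<1$, $qABCD<1$, and
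\begin{equation}\label{eq:adm}
AC,\,AD,\,BC,\,BD,\,qAC,\,qAD,\,qBC,\,qBD\notin[1,\infty).
\end{equation}
The Askey--Wilson process $Z$, recalled in Section \ref{sec:AW}, is then defined on the time interval
\[
\mathcal I=\bigl(\max\{0,CD,qCD\},\ 1/\max\{0,AB,qAB\}\bigr).
\]
Fix $[s,T]\subset\mathcal I$, and put
\[
g_z(t,x)=\prod_{j\ge0}(1-zq^jx+z^2q^{2j}t),\qquad f_1(x)=g_A(T,x)g_B(T,x),
\]
\[
f_0(x)=\begin{cases}g_{C/s}(s,x)+g_{D/s}(s,x)&\text{if $C,D$ are real,}\\ g_{C/s}(s,x)\,g_{D/s}(s,x)&\text{otherwise.}\end{cases}
\]
Given $\eta_0>0$, let $\chi(x,y)=\min\{1,\eta_0/|f_0(x)f_1(y)|\}$. Consider the following experiment with the spiked flow.
\begin{enumerate}
\item If $C,D$ are real, take $c=C$ or $c=D$ with equal probabilities. Otherwise take $c=0$.
\item Start the tagged eigenvalue at time $0$ from a uniform index $i$ with $\lambda_i(0)=c$.
\item Accept the run with probability $\chi(X(s),X(T))$.
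\end{enumerate}
Let $\mathbf R$ be the conditional law of $(X(t))_{t\in[s,T]}$, given the Brownian motions and given that the run is accepted.

\begin{theorem}\label{thm:2}
Let $(A,B,C,D)$ be admissible, and let $[s,T]\subset\mathcal I$ with $T\max(|A|,|B|)^2<1$. Let $\eta_0$ be small enough. For every $\varepsilon>0$ there is $m_0$ such that, for every $m\ge m_0$,
\[
\lim_{N\to\infty}\mathbb P\Bigl(d\bigl(\mathbf R,\ \mathrm{Law}((Z_t)_{t\in[s,T]})\bigr)>\varepsilon\Bigr)=0 .
\]
\end{theorem}

\begin{remark}
The probability of acceptance stays bounded away from zero. The condition on $T$ is automatic when $A=\overline B$. For real $A,B$ it excludes the atoms generated by $A$ and $B$, while those generated by $C$ and $D$ are allowed. Reversing time exchanges the roles of the two pairs (Remark \ref{rem:reverse}). We do not treat time intervals on which atoms of both kinds occur. The theorem is enough to recover the stationary measure of open ASEP throughout the fan region, in all three phases; see Appendix \ref{sec:ASEP}.
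\end{remark}

The proof of Theorem \ref{thm:1} starts from the observation that $h_k(X(t);t)$ is a martingale, up to the diagonal entries of the It\^o differential of the matrix $h_k(H(t);t)$. Approximate $q$-commutation relations show that the drift in this differential is small. The Brownian part is not small, but its diagonal entries are. Indeed, they are conditionally Gaussian, and they are dominated by a matrix whose limiting spectrum is bounded. No information on individual eigenvectors or on eigenvalue gaps is needed.

\subsection{Related work from random matrix theory}

The $q$-Gaussian limit of the spectrum of quantum spin glasses and of the SYK model was proved in \cite{ES,FTW}. Pluma and Speicher \cite{PS} introduced the flow $S$ for the SYK model, and showed that its mixed moments converge to those of the non-commutative $q$-Brownian motion. Such moments do not directly describe the chain \eqref{eq:chain}, which involves individual eigenvectors and an unbounded number of steps. The kernels $P_{u,t}$ also appear in the correlation functions of double-scaled SYK \cite{BINT}.

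When the spectrum is simple, perturbation theory gives, to first order in $\delta_N$, the jump rates
\[
(1-q)\sum_\alpha\frac{|\ip{v_i}{\Psi_\alpha v_l}|^2}{(\lambda_i-\lambda_l)^2}.
\]
For the GUE these are $n^{-1}(\lambda_i-\lambda_l)^{-2}$. They are the rates of the overlap equation studied in \cite{ABB}, and of the one-particle eigenvector moment flow of Bourgade and Yau \cite{BY}. Wang's model uses the same rates with deterministic roots in place of eigenvalues. He points out that these works suggest a process limit for Dyson Brownian motion, and Theorem \ref{thm:1}(i) contains such a limit. We follow his general plan of a martingale problem combined with Aldous' criterion.

The spike is modeled on a construction from physics. Okuyama \cite{Oku} described end-of-the-world branes in the limiting chord Hilbert space of SYK by continuous big $q$-Hermite polynomials. Their recurrence adds a multiple of $q^{\text{chord number}}$ to the Hamiltonian. Microscopic deformations of this kind are proposed in \cite{AKS}, and the link with open ASEP and open KPZ is developed in \cite{Wat}. In \eqref{eq:spiked}, $K$ plays the part of the chord number.

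\subsection*{Organization} Section \ref{sec:prelim} collects background, and Section \ref{sec:mart} proves the stability theorem. Theorems \ref{thm:1} and \ref{thm:2} are proved in Section \ref{sec:proofs}.

\section{Preliminary background}\label{sec:prelim}

\subsection{$q$-Gaussian variables}

We use the $q$-Fock space over a finite-dimensional Hilbert space \cite{BS,BKS}. The creation operator is $\ell^*(f)\zeta=f\otimes\zeta$. Its adjoint acts by
\[
\ell(f)\,e_1\otimes\dots\otimes e_k=\sum_{r=1}^kq^{r-1}\ip f{e_r}\,e_1\otimes\dots\otimes e_{r-1}\otimes e_{r+1}\otimes\dots\otimes e_k ,
\]
and $\ell(f)\ell^*(f')-q\ell^*(f')\ell(f)=\ip f{f'}$. Write $\ell_1,\dots,\ell_R$ for the annihilation operators of an orthonormal family. The right side of \eqref{eq:Q} is the vacuum expectation of the corresponding product of the operators $\ell_i+\ell_i^*$.

We need the standard bound
\begin{equation}\label{eq:row}
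\Bigl\|\sum_{j=1}^R\ell_j^*\ell_j\Bigr\|\le\frac1{1-|q|}.
\end{equation}
To see it, note that on tensors of degree $k$ the operator is $\sum_{r\le k}q^{r-1}V_r$, where each $V_r$ is a contraction for the ordinary tensor norm. Its eigenvalues are therefore at most $1/(1-|q|)$, and it is self-adjoint on the $q$-Fock space. We combine \eqref{eq:row} with the operator Cauchy--Schwarz inequality
\begin{equation}\label{eq:CS}
\Bigl\|\sum_jb_j^*Y_j\Bigr\|^2\le\Bigl\|\sum_jb_j^*b_j\Bigr\|\,\Bigl\|\sum_jY_j^*Y_j\Bigr\|.
\end{equation}

For a sequence $Y=(Y_N)$ of random matrices, define
\[
\tn Y=\sup_{r\ge1}\ \limsup_{N\to\infty}\bigl(\E\tr(Y_N^*Y_N)^r\bigr)^{1/2r}.
\]
By the Minkowski, H\"older and Jensen inequalities, this is subadditive and submultiplicative, and it does not increase under conditional expectation. Let $\Pi$ be a non-commutative polynomial whose coefficients are matrices of a fixed size. Then \eqref{eq:Q} gives
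\begin{equation}\label{eq:transfer}
\tn{\Pi(G_1,\dots,G_R)}\le\|\Pi(\ell_1+\ell_1^*,\dots,\ell_R+\ell_R^*)\|.
\end{equation}
Finally, if the $Y_N$ are Hermitian and $L>\tn Y$, then Markov's inequality with high moments gives
\begin{equation}\label{eq:tail}
\E\tr\bigl(|Y_N|^k\mathbf 1_{\{|Y_N|>L\}}\bigr)\to0\qquad\text{for every }k\ge0.
\end{equation}

\subsection{Askey--Wilson processes}\label{sec:AW}

The following facts are taken from \cite{BW10}; see also the summary in \cite[Section 1.4]{BW17}. Write $(z)_\infty=\prod_{j\ge0}(1-zq^j)$, with the usual abbreviation for products, and put $\varphi_z(y)=g_z(1,2y)$.

The Askey--Wilson law $\nu(a_1,a_2,a_3,a_4)$ is the orthogonality probability measure of the Askey--Wilson polynomials. It is symmetric in its parameters, and it exists for all the parameters used below. Its support is contained in the union of $[-1,1]$ and the finite set of points $(z+1/z)/2$ with $z=a_iq^j$ and $|z|>1$. For real parameters in $(-1,1)$, its density at $y=\cos\vartheta$ is
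\begin{equation}\label{eq:density}
\frac{(q)_\infty\prod_{i<j}(a_ia_j)_\infty}{2\pi(a_1a_2a_3a_4)_\infty}\cdot
\frac{|(e^{2\mathrm i\vartheta})_\infty|^2}{\sqrt{1-y^2}\ \prod_i\varphi_{a_i}(y)} .
\end{equation}
By the three-term recurrence, its moments are rational functions of the parameters. They are regular wherever $a_1a_2a_3a_4q^j\ne1$ for all $j\ge0$.

The Askey--Wilson process $Z$ is the Markov process on $\mathcal I$ with the following laws. Its marginal $\pi_t$ is the image of
\[
\nu(A\sqrt t,B\sqrt t,C/\sqrt t,D/\sqrt t)
\]
under $y\mapsto2\sqrt t\,y$. For $x\in\operatorname{supp}\pi_u$, its kernel $P^{A,B}_{u,t}(x,\cdot)$ is the image under the same map of
\begin{equation}\label{eq:AWkernel}
\nu(A\sqrt t,B\sqrt t,a_3,a_4),\qquad\text{where } a_3+a_4=x/\sqrt t,\quad a_3a_4=u/t.
\end{equation}
When $A=B=0$, this defines a probability measure for all $x\in\R$ and $0\le u<t$, and it is the kernel $P_{u,t}$ of the introduction.

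The next identity is evident from \eqref{eq:density} when there are no atoms. We need it in general.

\begin{lemma}\label{lem:remove}
Suppose that $a_1a_2a_3a_4q^j\ne1$ for all $j\ge0$, and that both laws below exist. Then
\[
\varphi_{a_1}\varphi_{a_2}\,\nu(a_1,a_2,a_3,a_4)=\frac{(a_1a_2,a_1a_3,a_1a_4,a_2a_3,a_2a_4)_\infty}{(a_1a_2a_3a_4)_\infty}\,\nu(0,0,a_3,a_4).
\]
\end{lemma}

\begin{proof}
Let $\mathcal L_{a_1,a_2,a_3,a_4}$ be the linear functional on polynomials given by the rational moment formulas. For real parameters in $(-1,1)$ and any polynomial $f$, \eqref{eq:density} gives
\[
\mathcal L_{a_1,a_2,a_3,a_4}\bigl((1-2a_1y+a_1^2)f\bigr)=\frac{(1-a_1a_2)(1-a_1a_3)(1-a_1a_4)}{1-a_1a_2a_3a_4}\,\mathcal L_{qa_1,a_2,a_3,a_4}(f).
\]
Both sides are rational in the parameters, so the identity holds wherever they are regular. Apply it $r$ times in $a_1$ and $r$ times in $a_2$, and let $r\to\infty$. The partial products converge to $\varphi_{a_1}\varphi_{a_2}$ uniformly on compact sets, and $\mathcal L_{q^ra_1,q^ra_2,a_3,a_4}(f)\to\mathcal L_{0,0,a_3,a_4}(f)$. Hence the two compactly supported measures in the statement have the same moments.
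\end{proof}

Put $\Gamma_t(x)=g_A(t,x)g_B(t,x)/(ABt)_\infty$. With $a_3,a_4$ as in \eqref{eq:AWkernel} we have $(A\sqrt t\,a_3,A\sqrt t\,a_4)_\infty=g_A(u,x)$. So the lemma gives
\begin{equation}\label{eq:doob}
\Gamma_t(y)P^{A,B}_{u,t}(x,dy)=\Gamma_u(x)P_{u,t}(x,dy).
\end{equation}
For fixed $x\in\R$, take $B=0$ and $A=z$ small, divide by $\Gamma_t(y)\Gamma_u(x)$, and integrate. Since $1/g_z(t,x)=\sum_kh_k(x;t)z^k/(q;q)_k$, where $(q;q)_k=\prod_{j=1}^k(1-q^j)$, this yields the well-known property \eqref{eq:kernel}. The Chapman--Kolmogorov equation follows by comparing moments.

The process with kernels $P_{u,t}$ started from $(s,x)$ is a martingale with $\E(Z_t-Z_u)^2=(1-q)(t-u)$. It therefore has a c\`adl\`ag version with no fixed discontinuities, whose law is $Q_{s,x}$. It is bounded on $[s,T]$, because $Z_T$ is bounded.

\section{A martingale problem}\label{sec:mart}

The martingales $h_k(Z_t;t)$ characterize $Q_{s,x}$. We need a version of this fact that tolerates small errors and a discrete clock.

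\begin{theorem}\label{thm:stable}
For $p\ge1$, let $X_p$ be an adapted c\`adl\`ag process on $[s,\infty)$, uniformly bounded on each bounded time interval, with deterministic initial value $x_p\to x$. Let $\theta_p$ be deterministic functions with $\theta_p(s)=s$ and $\sup_t|\theta_p(t)-t|\to0$. Suppose that, for every $k\ge1$ and all large $p$,
\[
h_k(X_p(t);\theta_p(t))=M_{p,k}(t)+R_{p,k}(t),
\]
where $M_{p,k}$ is a c\`adl\`ag martingale, $R_{p,k}(s)=0$, and $\E\sup_{t\le T}R_{p,k}(t)^2\to0$ for every $T$. Then the law of $X_p$ converges to $Q_{s,x}$.
\end{theorem}

\begin{proof}
Uniformly in $t\le T$, we have $\E h_k(X_p(t);\theta_p(t))=h_k(x;s)+o(1)$. Since $h_k$ is monic of degree $k$, induction on $k$ shows that every moment of $X_p(t)$ is bounded, uniformly in $t\le T$ and in large $p$.

We next prove tightness. Here $h_1=x$ and $h_2=x^2-(1-q)t$. Doob's inequality for $M_{p,1}$ shows that $\E\sup_{t\le T}X_p(t)^2$ is bounded. Let $\tau\le T$ be a stopping time, and let $\tau'=\tau+\delta$ with $\delta\le1$. Optional sampling gives
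\begin{align*}
\E[X_p(\tau')^2-X_p(\tau)^2]&=(1-q)\delta+o(1),\\
\E[X_p(\tau)(X_p(\tau')-X_p(\tau))]&=\E[X_p(\tau)(R_{p,1}(\tau')-R_{p,1}(\tau))]=o(1),
\end{align*}
uniformly in $\tau$ and $\delta$. Thus $\E(X_p(\tau')-X_p(\tau))^2=(1-q)\delta+o(1)$. Aldous' criterion \cite[Theorem 16.10]{Bil} gives tightness.

Let $Y$ be a subsequential limit. Let $\mathbb T$ consist of $s$ and the times at which $Y$ is almost surely continuous; it is dense. Take $u_1<\dots<u_r=u<t$ in $\mathbb T$ and a bounded continuous function $F$. The moment bounds give uniform integrability, and hence
\[
\E\bigl[(h_k(Y_t;t)-h_k(Y_u;u))F(Y_{u_1},\dots,Y_{u_r})\bigr]=0,\qquad k\ge1.
\]
By \eqref{eq:kernel}, the conditional law of $Y_t$ given $Y_{u_1},\dots,Y_{u_r}$ almost surely has the moments of $P_{u,t}(Y_u,\cdot)$. The latter measure has compact support, so the two are equal. As $Y_s=x$, the finite-dimensional laws of $Y$ along $\mathbb T$ are those of $Q_{s,x}$.
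\end{proof}

\begin{corollary}\label{cor:stable}
Given $s$, $L$ and $\varepsilon>0$, there are $\eta>0$, $k_0$ and $T>s$ with the following property. Let $X$ and $\theta$ be a single process and clock as above, with $X(s)=x\in[-L,L]$ and $\sup_t|\theta(t)-t|\le\eta$. Suppose that the decomposition holds for $k\le k_0$, with $\E\sup_{t\le T}R_k(t)^2\le\eta^2$. Then $d(\mathrm{Law}(X),Q_{s,x})\le\varepsilon$.
\end{corollary}

\begin{proof}
Otherwise there are counterexamples $X_p$ with $\eta=1/p$, $k_0=p$ and $T=s+p$. Along a subsequence, $x_p\to x$. Theorem \ref{thm:stable} applies both to $X_p$ and to the processes with laws $Q_{s,x_p}$. So both sequences of laws converge to $Q_{s,x}$, which is a contradiction.
\end{proof}

\section{Proofs of the limit theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:1}}

We treat the two flows together. The flow $H=S$ is the case $c=0$, $m=1$ of \eqref{eq:spiked}, with the spin space replaced by $\C$ and $\sigma_1=1$. For $\beta=(a,\alpha)$, put $\wh\Psi_\beta=m^{-1/2}\sigma_a\otimes\Psi_\alpha$. Then
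\[
H(t)=c\Lambda+\sqrt{1-q}\sum_\beta W_\beta(t)\wh\Psi_\beta .
\]
Define
\[
\Phi(Y)=\sum_\beta\wh\Psi_\beta Y\wh\Psi_\beta,\qquad \rho=|c|/\sqrt m,\qquad \mathsf h_k=\mathsf h_k(t)=h_k(H(t);t).
\]
Fix a time horizon $T$. Constants $\kappa_k$, and those implied by $O(\cdot)$, depend only on $k,q,c$ and $T$. In $\tn\cdot$, the limit $N\to\infty$ is taken with $m$ and $t$ fixed.

The main algebraic fact is that $\mathsf h_k$ is nearly an eigenvector of $\Phi$.

\begin{lemma}\label{lem:eigen}
For $t\le T$ and $k\ge0$,
\[
\tn{H(t)}\le|c|+2\sqrt{\frac{(1-q)t}{1-|q|}},\qquad \tn{\Phi(\mathsf h_k)-q^k\mathsf h_k}=O(\rho).
\]
\end{lemma}

\begin{proof}
Let $G_{j,a}$, for $0\le j\le R$ and $1\le a\le m$, be independent copies of $G_1$, and put $\wh G_j=m^{-1/2}\sum_a\sigma_a\otimes G_{j,a}$. We may take $H(t)=c\Lambda+\sqrt{(1-q)t}\,\wh G_0$. Then
\begin{equation}\label{eq:average}
\Phi(\mathsf h_k)=\E\Bigl[\frac1R\sum_{j=1}^R\wh G_j\,\mathsf h_k\,\wh G_j\Bigm|\wh G_0\Bigr].
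\end{equation}
In the bound \eqref{eq:transfer}, the matrix $\wh G_j$ is replaced by $b_j+b_j^*$, where $b_j=m^{-1/2}\sum_a\sigma_a\otimes\ell_{j,a}$. We estimate norms of polynomials in these operators in three steps.

\emph{Step 1: commutation relations.} The $\sigma_a$ commute and square to $1$. On each of their joint eigenspaces, the $b_j$ are the annihilation operators of an orthonormal family. Hence
\begin{equation}\label{eq:CCR}
b_jb_l^*-qb_l^*b_j=\delta_{jl},\qquad\Bigl\|\sum_jb_j^*b_j\Bigr\|\le\frac1{1-|q|}.
\end{equation}
Together with $\|\Lambda\|\le1$, this proves the first assertion.

For the spiked flow, put $Y_a=\Lambda\sigma_a-q\sigma_a\Lambda$. Consider a basis vector with $K$ spins equal to $1$. If its $a$-th spin is $0$, then $Y_a$ annihilates it. Otherwise $Y_a$ flips that spin and multiplies by $q^{K-1}(1-q^2)$. So $\sum_aY_a^*Y_a$ is diagonal, with entries $0$ and $(1-q^2)^2Kq^{2K-2}$ for $K\ge1$. These are at most $1$, since $\sum_{K\ge1}Kq^{2K-2}=(1-q^2)^{-2}$. By \eqref{eq:row} and \eqref{eq:CS},
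\[
\|\Lambda b_j^*-qb_j^*\Lambda\|=m^{-1/2}\Bigl\|\sum_aY_a\otimes\ell_{j,a}^*\Bigr\|\le(1-|q|)^{-1/2}m^{-1/2}.
\]
Put $x_0=c\Lambda$. For both flows we conclude that, in operator norm,
\begin{equation}\label{eq:approx}
x_0b_j^*=qb_j^*x_0+O(\rho),\qquad b_jx_0=qx_0b_j+O(\rho).
\end{equation}

\emph{Step 2: normal ordering.} Put $x_+=\sqrt{(1-q)t}\,b_0^*$ and $x_-=x_+^*$. The operator that replaces $H(t)$ is $\mathsf x=x_++x_0+x_-$. Define
\[
N_k=\sum_{i+r+l=k}\frac{(q;q)_k}{(q;q)_i(q;q)_r(q;q)_l}\,x_+^ix_0^rx_-^l .
\]
By \eqref{eq:CCR}, $x_-x_+^i=q^ix_+^ix_-+t(1-q^i)x_+^{i-1}$. With \eqref{eq:approx} this gives
\begin{align*}
\mathsf x\,x_+^ix_0^rx_-^l={}&x_+^{i+1}x_0^rx_-^l+q^ix_+^ix_0^{r+1}x_-^l+q^{i+r}x_+^ix_0^rx_-^{l+1}\\
&+t(1-q^i)x_+^{i-1}x_0^rx_-^l+O(\rho).
\end{align*}
Sum this over $i+r+l=k$ with the coefficients of $N_k$, and use
\[
(1-q^i)+q^i(1-q^r)+q^{i+r}(1-q^l)=1-q^{i+r+l}.
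\]
The result is $\mathsf xN_k=N_{k+1}+t(1-q^k)N_{k-1}+O(\rho)$. Comparing with \eqref{eq:rec}, we obtain $h_k(\mathsf x;t)=N_k+O(\rho)$.

\emph{Step 3: averaging.} Let $Y=x_+^ix_0^rx_-^l$ with $i+r+l=k$, and let $j\ge1$. By \eqref{eq:CCR} and \eqref{eq:approx},
\[
b_jYb_j^*=q^kx_+^ix_0^r(1+qb_j^*b_j)x_-^l+O(\rho).
\]
The average of the left side over $1\le j\le R$ is therefore $q^kY+O(\rho+R^{-1})$. By \eqref{eq:CS} and its adjoint, the averages of $b_j^*Y(b_j+b_j^*)$ and of $b_jYb_j$ are $O(R^{-1/2})$. With Step 2, it follows that
\[
\Bigl\|\frac1R\sum_{j=1}^R(b_j+b_j^*)\,h_k(\mathsf x;t)\,(b_j+b_j^*)-q^kh_k(\mathsf x;t)\Bigr\|=O(\rho+R^{-1/2}).
\]
Apply \eqref{eq:transfer} and \eqref{eq:average}, and let $R\to\infty$.
\end{proof}

Define $\mathsf h_k^{(1)}[Y]$ and $\mathsf h_k^{(2)}[Y]$ as the coefficients of $z$ and $z^2$ in $h_k(H(t)+zY;t)$. It\^o's formula reads
\begin{equation}\label{eq:Ito}
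d\mathsf h_k=\mathcal E_k\,dt+\sqrt{1-q}\sum_\beta\mathsf h_k^{(1)}[\wh\Psi_\beta]\,dW_\beta,
\end{equation}
where the drift is the Hermitian matrix
\[
\mathcal E_k=(\partial_th_k)(H;t)+(1-q)\sum_\beta\mathsf h_k^{(2)}[\wh\Psi_\beta].
\]

\begin{lemma}\label{lem:drift}
For $t\le T$ we have $\tn{\mathcal E_k(t)}\le\kappa_k\rho$.
\end{lemma}

\begin{proof}
Put $V_k=(1-q)\sum_\beta\wh\Psi_\beta\,\mathsf h_k^{(1)}[\wh\Psi_\beta]-(1-q^k)\mathsf h_{k-1}$. Differentiating \eqref{eq:rec}, with the factor $H$ written on the left, gives
\[
\mathcal E_{k+1}=H\mathcal E_k-t(1-q^k)\mathcal E_{k-1}+V_k.
\]
With the factor $H$ written on the right, it gives
\[
\mathsf h_{k+1}^{(1)}[Y]=\mathsf h_kY+\mathsf h_k^{(1)}[Y]H-t(1-q^k)\mathsf h_{k-1}^{(1)}[Y].
\]
Take $Y=\wh\Psi_\beta$, multiply on the left by $(1-q)\wh\Psi_\beta$, and sum over $\beta$. Using \eqref{eq:rec} once more, we find
\[
V_{k+1}=V_kH-t(1-q^k)V_{k-1}+(1-q)\bigl(\Phi(\mathsf h_k)-q^k\mathsf h_k\bigr).
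\]
Since $V_0=\mathcal E_0=0$, the claim follows from Lemma \ref{lem:eigen} by induction.
\end{proof}

We now turn to the chain. For $t_j\le t<t_{j+1}$, put $\theta(t)=t_j$ and $\xi(t)=v_{I_j}(t_j)$. Define
\begin{equation}\label{eq:R}
R_k(t)=\sum_{j:\,t_{j+1}\le t}\bigl\langle\xi(t_j),\bigl(\mathsf h_k(t_{j+1})-\mathsf h_k(t_j)\bigr)\xi(t_j)\bigr\rangle .
\end{equation}
By \eqref{eq:chain} and the spectral theorem,
\[
\E\bigl[h_k(X(t_{j+1});t_{j+1})\bigm|H,I_0,\dots,I_j\bigr]=\ip{\xi(t_j)}{\mathsf h_k(t_{j+1})\xi(t_j)} .
\]
Also $h_k(X(t_j);t_j)=\ip{\xi(t_j)}{\mathsf h_k(t_j)\xi(t_j)}$. Therefore, \emph{conditionally on $H$ and $I_0$}, the process
\begin{equation}\label{eq:quenched}
h_k(X(t);\theta(t))-R_k(t)
\end{equation}
is a martingale for the filtration of the chain. It remains to bound $R_k$, which we do by averaging over $H$ and $I_0$.

\begin{lemma}\label{lem:remainder}
Let $I_0$ be uniform and independent of $H$. If $\eta>T\kappa_k\rho$, then
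\[
\lim_{N\to\infty}\E\Bigl(\sup_{s\le t\le T}|R_k(t)|-\eta\Bigr)_+^2=0 .
\]
\end{lemma}

\begin{proof}
Let $\wh G$ be a copy of $\wh G_0$ independent of everything else. The transition matrices are doubly stochastic, so each $I_j$ is uniform given $(H,\wh G)$. Hence
\begin{equation}\label{eq:uniform}
\E\ip{\xi(t)}{Y\xi(t)}=\E\tr Y
\end{equation}
for every integrable matrix $Y$ that is a function of $(H,\wh G)$.

Generate the chain from $I_0$ and an independent sequence of uniform variables, and add all of these to the Brownian filtration at time $0$. Then $\xi$ is adapted, and \eqref{eq:Ito} gives
\[
R_k(t)=\int_s^{\theta(t)}\ip\xi{\mathcal E_k\xi}\,du+\sqrt{1-q}\sum_\beta\int_s^{\theta(t)}\ip\xi{\mathsf h_k^{(1)}[\wh\Psi_\beta]\xi}\,dW_\beta .
\]
We have $|\ip\xi{\mathcal E_k\xi}|\le\eta/T+\ip\xi{(|\mathcal E_k|-\eta/T)_+\xi}$. By the Cauchy--Schwarz and Doob inequalities and \eqref{eq:uniform}, the expectation in the statement is at most
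\begin{equation}\label{eq:two}
2T\int_s^T\E\tr\bigl(|\mathcal E_k(u)|-\eta/T\bigr)_+^2\,du+8(1-q)\int_s^T\E\,\mathcal V(u)\,du,
\end{equation}
where $\mathcal V=\sum_\beta\ip\xi{\mathsf h_k^{(1)}[\wh\Psi_\beta]\xi}^2$. The first integrand tends to zero for each $u$, by Lemma \ref{lem:drift} and \eqref{eq:tail}.

For the second integrand, note that $\ip\xi{\mathsf h_k^{(1)}[\wh G]\xi}$ is, given $H$ and the chain, a centered normal variable with variance $\mathcal V$. Jensen's inequality and \eqref{eq:uniform} give, for every $r\ge1$,
\begin{equation}\label{eq:gauss}
(2r-1)!!\,(\E\mathcal V)^r\le\E\ip\xi{\mathsf h_k^{(1)}[\wh G]\xi}^{2r}\le\E\tr\bigl(\mathsf h_k^{(1)}[\wh G]\bigr)^{2r}.
\end{equation}
By \eqref{eq:transfer}, $L=\tn{\mathsf h_k^{(1)}[\wh G]}$ is finite. Hence $\limsup_N\E\mathcal V\le L^2/((2r-1)!!)^{1/r}$. Letting $r\to\infty$ shows that $\E\mathcal V(u)\to0$.

Finally, $\E\tr\mathcal E_k(u)^2$ and the right side of \eqref{eq:gauss} with $r=1$ are polynomials in $\sqrt u$ of bounded degree. Their coefficients converge as $N\to\infty$, by \eqref{eq:Q}. So both integrands in \eqref{eq:two} are uniformly bounded, and dominated convergence applies.
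\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $L=1+|c|+2\sqrt{(1-q)s/(1-|q|)}$, and take $\eta,k_0,T$ from Corollary \ref{cor:stable}. None of these depends on $m$. Choose $m_0$ so that $T\kappa_k\rho<\eta/2$ for all $k\le k_0$ and $m\ge m_0$. In case (i) we have $\rho=0$, and no choice is needed. Put
\[
\zeta_{k,i}^2=\E\Bigl[\Bigl(\sup_{s\le t\le T}|R_k(t)|-\frac\eta2\Bigr)_+^2\Bigm|H,\ I_0=i\Bigr].
\]
Suppose that $\delta_N\le\eta$, that $|\lambda_i(s)|\le L$, and that $\zeta_{k,i}\le\eta/2$ for all $k\le k_0$. Given $H$ and $I_0=i$, the process $X$ takes finitely many values on each bounded time interval. By \eqref{eq:quenched} and Minkowski's inequality, it satisfies the hypotheses of Corollary \ref{cor:stable}. Hence $d(\mathbf P_{s,i},Q_{s,\lambda_i(s)})\le\varepsilon$.

For large $N$, the expectation of the fraction in \eqref{eq:main} is therefore at most
\[
\E\tr\mathbf 1_{\{|H(s)|>L\}}+\frac4{\eta^2}\sum_{k\le k_0}\E\,\frac1n\sum_{i=1}^n\zeta_{k,i}^2 .
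\]
The first term tends to zero by Lemma \ref{lem:eigen} and \eqref{eq:tail}. The second tends to zero by Lemma \ref{lem:remainder}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

Let $\overline Q=(Q_{0,C}+Q_{0,D})/2$ if $C,D$ are real, and $\overline Q=Q_{0,0}$ otherwise. We first express the Askey--Wilson process through $\overline Q$.

\begin{lemma}\label{lem:weights}
Under the assumptions of Theorem \ref{thm:2}, the function $|f_0(Z_s)f_1(Z_T)|$ is bounded away from zero $\overline Q$-almost surely. On $[s,T]$, the law of the Askey--Wilson process has density proportional to $1/|f_0(Z_s)f_1(Z_T)|$ with respect to $\overline Q$.
\end{lemma}

\begin{proof}
Let $\pi_s^0$ be the marginal at time $s$ for the parameters $(0,0,C,D)$. Let $Q^0$ be the law on $[s,T]$ of the process with kernels $P_{u,t}$ and initial law $\pi_s^0$. By Lemma \ref{lem:remove},
\[
\Gamma_s\pi_s=\frac{(AC,AD,BC,BD)_\infty}{(ABCD)_\infty}\,\pi_s^0 .
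\]
The constant is nonzero by admissibility. Apply \eqref{eq:doob} to a finite-dimensional law, from the last time back to the first. We find that $f_1(Z_T)$ times the Askey--Wilson law is a nonzero multiple of $Q^0$.

We claim that $f_1$ has no zero on $\operatorname{supp}\pi_T$. Its zeros are the points $z+T/z$ with $1/z\in\{Aq^j,Bq^j\}$, and the condition on $T$ gives $|z|>\sqrt T$. The map $z\mapsto z+T/z$ is injective on $|z|>\sqrt T$, and its image avoids $[-2\sqrt T,2\sqrt T]$. The remaining points of the support are images of numbers $Cq^i$ and $Dq^i$ of modulus greater than $\sqrt T$. So a zero in the support would force $ACq^k=1$, or the same equation for $AD$, $BC$ or $BD$. This contradicts \eqref{eq:adm}, and the claim follows.

Next we compare $Q^0$ with $\overline Q$. They have the same kernels, so it is enough to compare their laws at time $s$. Since $s\in\mathcal I$,
\begin{equation}\label{eq:CD}
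CDq^k<s\quad\text{for all }k\ge0,
\end{equation}
and so $(CD/s)_\infty>0$. If $C,D$ are not real, Lemma \ref{lem:remove} gives $f_0\pi_s^0=(CD/s)_\infty P_{0,s}(0,\cdot)$. In this case $|C|=|D|<\sqrt s$, so $\pi_s^0$ is carried by $[-2\sqrt s,2\sqrt s]$, where $f_0$ has no zero.

If $C,D$ are real, the lemma gives
\[
g_{D/s}(s,\cdot)\,\pi_s^0=(CD/s)_\infty P_{0,s}(C,\cdot),\qquad g_{C/s}(s,\cdot)\,\pi_s^0=(CD/s)_\infty P_{0,s}(D,\cdot).
\]
Thus $f_0\pi_s^0$ is a positive multiple of the marginal of $\overline Q$ at time $s$. Moreover, both terms of $f_0$ are nonnegative on $\operatorname{supp}\pi_s^0$. A zero $x$ of $f_0$ in this support is therefore a zero of both terms, so that
\[
x=z+s/z=z'+s/z',\qquad z=Cq^j,\quad z'=Dq^l .
\]
By \eqref{eq:CD} we have $zz'<s$, which forces $z=z'$ and $|z|<\sqrt s$. Then $|x|>2\sqrt s$, so $x$ is an atom of $\pi_s^0$, and $s/z$ equals some $Cq^i$ or $Dq^i$. Multiplying by $z'$ or $z$ respectively gives $s=CDq^k$ for some $k$, contrary to \eqref{eq:CD}. So $f_0$ has no zero on $\operatorname{supp}\pi_s^0$.

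Both supports are compact. We may therefore divide by $f_1$ and by $f_0$, and the resulting density is bounded. Being a density, it equals its absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
For small $\eta_0$, Lemma \ref{lem:weights} shows that $\chi(Z_s,Z_T)=\eta_0/|f_0(Z_s)f_1(Z_T)|$ almost surely under $\overline Q$. Consider the operation that weights a law on $D([0,\infty))$ by $\chi(Z_s,Z_T)$, normalizes it, and restricts it to $[s,T]$. It sends $\overline Q$ to the Askey--Wilson law. It is continuous at $\overline Q$, because $\chi$ is bounded, continuous and positive, and $\overline Q$ has no fixed discontinuities.

Let $\overline{\mathbf P}$ be the conditional law of $X$ given the Brownian motions, before the acceptance step. The same operation sends $\overline{\mathbf P}$ to $\mathbf R$. So it suffices to show that, for every $\varepsilon'>0$ and every large enough $m$,
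\begin{equation}\label{eq:before}
\lim_{N\to\infty}\mathbb P\bigl(d(\overline{\mathbf P},\overline Q)>2\varepsilon'\bigr)=0 .
\end{equation}
For each of the possible values of $c$, at least $2^{-m}n$ indices satisfy $\lambda_i(0)=c$. Apply Theorem \ref{thm:1}(ii) with starting time $0$ and $m$ fixed. With probability tending to one, all but a fraction $\varepsilon'$ of these indices satisfy $d(\mathbf P_{0,i},Q_{0,c})\le\varepsilon'$. Averaging over $i$ and $c$ gives \eqref{eq:before}.
\end{proof}

\begin{remark}\label{rem:reverse}
The process $tZ_{1/t}$ has the finite-dimensional laws of the Askey--Wilson process with parameters $(C,D,A,B)$. Indeed, for small parameters the law of $Z$ on $[s,T]$ is $Q_{0,0}$ weighted by the reciprocal of
\[
g_{C/s}(s,Z_s)\,g_{D/s}(s,Z_s)\,g_A(T,Z_T)\,g_B(T,Z_T).
\]
Time inversion preserves the finite-dimensional laws of $Q_{0,0}$ and exchanges the two pairs of factors. The general case follows because joint moments are rational in the parameters. Theorem \ref{thm:2} therefore also covers the intervals with $s>\max(|C|,|D|)^2$. On these, the limit comes from an eigenvalue of $tH(1/t)$, a matrix Brownian motion with drift $c\Lambda$, followed backward in time.
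\end{remark}

\appendix
\section{Connections to open ASEP}\label{sec:ASEP}

Consider ASEP on $\{1,\dots,\ell\}$, with jump rate $1$ to the right and $q\in[0,1)$ to the left. Particles enter at the left end at rate $\alpha>0$ and leave there at rate $\gamma\ge0$. They leave at the right end at rate $\beta>0$ and enter there at rate $\delta\ge0$. Put
\[
\kappa_\pm(u,v)=\frac{1-q-u+v\pm\sqrt{(1-q-u+v)^2+4uv}}{2u},
\]
and let $A=\kappa_+(\beta,\delta)$, $B=\kappa_-(\beta,\delta)$, $C=\kappa_+(\alpha,\gamma)$, $D=\kappa_-(\alpha,\gamma)$. Then $A,C\ge0$ and $-1<B,D\le0$.

In the fan region $AC<1$ these parameters are admissible, and $\mathcal I=(0,\infty)$. By \cite[Theorem 1]{BW17}, the stationary occupation variables $\tau_j$ satisfy
\begin{equation}\label{eq:BW}
\E\prod_{j=1}^\ell u_j^{\tau_j}=\frac{\E\prod_{j=1}^\ell(1+u_j+Z_{u_j})}{\E(2+Z_1)^\ell},\qquad0<u_1\le\dots\le u_\ell .
\end{equation}
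Reflecting the interval and exchanging particles with holes interchanges $(A,B)$ and $(C,D)$. We may therefore assume that $A<1$, and choose $0<s<1<T<1/\max(A^2,B^2)$. The left side of \eqref{eq:BW} is a polynomial, so its values for $s\le u_1\le\dots\le u_\ell\le T$ determine the stationary measure.

\begin{proposition}
Let $X$ be the tagged eigenvalue in the experiment of Theorem \ref{thm:2}, before the acceptance step, and let $\chi=\chi(X(s),X(T))$. For $s\le u_1\le\dots\le u_\ell\le T$,
\[
\E\prod_{j=1}^\ell u_j^{\tau_j}=\lim_{m\to\infty}\limsup_{N\to\infty}\frac{\E\bigl[\chi\prod_{j=1}^\ell(1+u_j+X(u_j))\bigr]}{\E\bigl[\chi\,(2+X(1))^\ell\bigr]},
\]
and the same holds with $\liminf$ in place of $\limsup$.
\end{proposition}

\begin{proof}
By \eqref{eq:before}, the law of $X$ converges to $\overline Q$ in this iterated limit. In view of Lemma \ref{lem:weights} and \eqref{eq:BW}, only uniform integrability remains to be checked. Given $H$, every value of $I_j$ has probability at most $2^m/n$, since this holds for $j=0$ and the transitions are doubly stochastic. By Lemma \ref{lem:eigen}, we can choose $L$ independent of $m$ with $L>\sup_{t\le T}\tn{H(t)}$. Then, for $u\le T$,
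\[
\E|X(u)|^r\le L^r+2^m\sup_{t\le T}\E\tr\bigl(|H(t)|^r\mathbf 1_{\{|H(t)|>L\}}\bigr),
\]
where the last expectation also averages over $c$. The moments of $H(t)$ converge uniformly in $t\le T$. So the last term tends to zero as $N\to\infty$, as in \eqref{eq:tail}. Hence $\limsup_N\E|X(u)|^r\le L^r$ for all $r$ and $m$.
\end{proof}

\end{document}
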